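\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Inc}{\mathrm{Inc}}

\title{The exponent $1/4$ for skew corner-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every skew corner-free subset of $[n]^2$ has size at most $n^2\exp(-(\log n)^{1/4-o(1)})$. The best previous exponent was $1/12$, due to Jaber, Lovett and Ostuni, and a construction of Beker shows that it cannot exceed $1/2$. Our proof replaces almost-periodicity by an entropy argument. We also lower the constant in Beker's construction from $4\sqrt2$ to $4$.
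\end{abstract}

\section{Introduction}

Call a set $A\subseteq\mathbb Z^2$ \emph{skew corner-free} if it does not contain three points $(x,y)$, $(x,y+d)$, $(x+d,y')$ with $d\neq0$, and write $s(n)$ for the maximum size of such a set inside $[n]^2$. The problem of estimating $s(n)$ comes from work of Pratt \cite{pratt} on matrix multiplication. Pohoata and Zakharov \cite{pz} showed that $s(n)\gg n^{5/4}$, after which Beker \cite{beker} proved that
$$2^{-(4\sqrt2+o(1))\sqrt{\log_2n}}\,n^2\leq s(n)\ll n^2(\log n)^{-c}$$
for some $c>0$. Mili\'cevi\'c \cite{milicevic} and, independently, Jaber, Lovett and Ostuni \cite{jlo} then adapted the method of Kelley and Meka \cite{km} to get quasi-polynomial upper bounds. The best bound we know of is $s(n)\leq n^2\exp(-\Omega((\log n)^{1/12}))$, from \cite{jlo}. For three-term progressions, the Kelley--Meka exponent $1/12$ has been raised to $1/9$ by Bloom and Sisask \cite{bs-improvement} and to $1/6-o(1)$ by Raghavan \cite{raghavan-roth}.

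We improve the bounds on $s(n)$ from both sides. In the lower bound, only the constant changes.

\begin{theorem}\label{lower}
We have $s(n)\geq 2^{-(4+o(1))\sqrt{\log_2n}}\,n^2$.
\end{theorem}

This is proved in Section 2 by modifying Beker's Behrend-type construction so that it tolerates carries. Our main result is the following upper bound.

\begin{theorem}\label{upper}
There is a constant $C>0$ such that, for all sufficiently large $n$,
$$s(n)\leq n^2\exp\Biggl(-\frac{(\log n)^{1/4}}{(\log\log n)^{C}}\Biggr).$$
\end{theorem}

The proof occupies Section 3 and starts as in \cite{km,jlo}. Given a skew corner-free set of density $e^{-L}$, we find a set $U$ of density $e^{-h}$, with $h$ about $L^2$, whose convolutions with the columns are not uniform. This has to be turned into a density increment on a Bohr set. The usual tool is the almost-periodicity method of Croot and Sisask \cite{cs}; see \cite{fei,hkl} for recent improvements. Even for progressions, the best argument of this kind \cite{raghavan-roth} adds about $L^4$ to the rank at each step. We obtain instead an increment by some factor $e^\Gamma$ at a cost of about $h\Gamma$. As in \cite{raghavan-roth}, we also keep the loss in the radius small.

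There are two new ingredients. One is an entropy argument that repeatedly replaces a random variable by a difference of two copies of it, or by a fibre of that difference. These operations come from Ar{\i}kan's channel polarisation \cite{arikan} and from the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{ggmt}. Raghavan \cite{raghavan-freiman} has combined such entropy methods with Fourier analysis in general abelian groups. The other ingredient is an amplification argument, which doubles $h$ and the logarithm of the prospective increment together. In Section 4 we discuss the gap that remains between $1/4$ and $1/2$.

\bigskip

\noindent\textbf{Notation and normalisations.} The symbols $O$, $\Omega$, $o$, $\ll$, $\gg$ have their usual meanings. Convolutions, inner products and norms use counting measure, and $\mu_U=1_U/|U|$. We write $kB$ for the $k$-fold sumset of $B$. For a symmetric set $B$, let $\delta_B(A)=\|1_A*\mu_B\|_\infty$ be the largest density of $A$ in a translate of $B$. Summing $1_A*\mu_B$ over $E+B$ shows that, for every set $E$,
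\begin{equation}\label{averaging}
|A\cap E|\leq\delta_B(A)|E+B|.
\end{equation}
Entropy and mutual information, in natural units, are denoted by $\HH$ and $\II$. Besides the chain rule and Pinsker's inequality, we use two standard facts. For independent group-valued random variables,
\begin{equation}\label{submodular}
0\leq\HH(X+Y+Z)-\HH(X+Y)\leq\HH(Y+Z)-\HH(Y).
\end{equation}
For probability measures $p,p'$ and any event $\mathcal E$,
\begin{equation}\label{kl}
D_{\mathrm{KL}}(p\,\|\,p')\geq p(\mathcal E)\log(1/p'(\mathcal E))-\log2.
\end{equation}

\section{Proof of Theorem \ref{lower}}

Let $d=\lfloor2\sqrt{\log_2n}\rfloor$ and $m=\lfloor n^{1/d}\rfloor$. Identify each integer $0\leq x<m^d$ with its vector $(x_1,\dots,x_d)$ of base-$m$ digits, least significant first. For integer vectors, put
$$\phi(z)=\sum_j(z_j^2-4mz_j),\qquad\psi(x,y)=\sum_j(2x_j-4m)y_j.$$
Let $A_{r,t}$ be the set of pairs $(x,y)$ with $y_j\leq x_j$ for all $j$, $\phi(x)=r$ and $\psi(x,y)=t$.

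Suppose $(x,y),(x,y''),(x',y')\in A_{r,t}$ and that $x'-x=y''-y$ as integers. Set $w_j=y''_j-y_j$ and $z_j=x_j+w_j$, so that $0\leq z_j\leq2m-2$. Then
$$\phi(z)=\phi(x)+\psi(x,y'')-\psi(x,y)+\sum_jw_j^2=r+\sum_jw_j^2.$$
The digits of $x'$ are $x'_j=z_j+c_{j-1}-mc_j$, with carries $c_j\in\{0,1\}$ and $c_0=c_d=0$. If $k=\sum_jc_j$, then
$$\sum_jx'_j=\sum_jz_j-(m-1)k,\qquad\sum_j(x'_j)^2\geq\sum_jz_j^2-4(m-1)^2k.$$
Hence $r=\phi(x')\geq\phi(z)$, which forces $w=0$. So $A_{r,t}$ is skew corner-free.

At least $2^{-d}m^{2d}$ pairs satisfy $y_j\leq x_j$ for all $j$, and $(r,t)$ takes $O(d^2m^4)$ values. Since $m^{2d}=(1-o(1))n^2$, some $A_{r,t}$ has size
$$\gg d^{-2}2^{-d}n^{2-4/d}=2^{-(4+o(1))\sqrt{\log_2n}}\,n^2.$$
Translating it by $(1,1)$ proves the theorem.

\medskip

\noindent\textbf{Remark.} The sphere and its tangent hyperplanes are those of \cite{beker}. Careful treatment of carries is also the source of the gains for ordinary corners in \cite{ls,green}.

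\section{Proof of Theorem \ref{upper}}

Throughout this section, $G=\mathbb Z/N\mathbb Z$ with $N$ sufficiently large, and
$$\lambda=\log N,\qquad\Lambda=\log\log N.$$
The \emph{Bohr set} with frequency set $\Phi\subseteq\widehat G$ and radius $\rho\leq2$ is $B=\{x:|\gamma(x)-1|\leq\rho\text{ for all }\gamma\in\Phi\}$. Its \emph{rank} is $d=|\Phi|\geq1$, and $B_\tau$ is obtained by multiplying the radius by $\tau$. We call $B$ \emph{regular} if $\bigl||B_{1+\tau}|/|B|-1\bigr|\leq12d|\tau|$ whenever $|\tau|\leq1/(12d)$. It is standard that $|B|\geq(\rho/2\pi)^dN$ and that $B_\tau$ is regular for some $\tau\in[1/2,1]$; see \cite[\S4]{ss}.

For each regular $B$, fix a regular dilate $B^{(1)}=B_\tau$ with $1/(200d\lambda)\leq\tau\leq1/(100d\lambda)$, and set $B^{(k+1)}=(B^{(k)})^{(1)}$. We shall use without comment that
$$|B+8B^{(1)}|\leq(1+1/\lambda)|B|.$$
An \emph{$(r,m)$-refinement} of $B$ is a regular Bohr set $B'\subseteq B$ of rank at most $d+r$ and radius at least $e^{-m}\rho$. All our ranks are $\lambda^{O(1)}$, so $B^{(1)}$ is a $(0,O(\Lambda))$-refinement of $B$. We need Sanders's local form of Chang's lemma. The following is \cite[Proposition 5.3]{ss}, after passing to a regular dilate.

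\begin{lemma}[Chang--Sanders]\label{chang}
Let $B$ be regular of rank $d$, let $D\geq1$ and $0<\nu\leq1$, and let $X\subseteq B$ have density at least $e^{-D}$. There is an $(O(D),\log(d^2D/\nu)+O(1))$-refinement $B'$ of $B$ such that $|1-\gamma(v)|\leq\nu$ whenever $v\in B'$ and $|\E_{u\in X}\gamma(u)|\geq1/2$.
\end{lemma}

A \emph{family of density $\alpha$ in $B$} is a finite non-empty collection $(A_i)_{i\in I}$ of subsets of $B$, each of size $\alpha|B|>0$. Most of our work goes into the next result.

\begin{proposition}[Density increment]\label{increment}
For every $C_0\geq1$ there are $c,C>0$ such that the following holds with $K=\Lambda^C$. Let $B$ be regular of rank $d$, let $(A_i)_{i\in I}$ be a family of density $\alpha=e^{-L}$ in $B$, and let $U\subseteq2B^{(1)}$ be non-empty. Suppose that $\sigma\geq1/C_0$, $h\geq L$, $d+h\leq\lambda^{C_0}$, and
$$|U+B^{(3)}|\leq e^h|U|,\qquad\E_{i\in I}\|1_{A_i}*\mu_U\|_2^2\geq e^\sigma\alpha^2|B|.$$
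Then there are $\Gamma\geq c\sigma$ and a $(Kh\Gamma/\sigma,K)$-refinement $B'$ of $B^{(3)}$ such that $\delta_{B'}(A_i)\geq e^\Gamma\alpha$ for at least $e^{-K\Gamma}|I|$ indices $i$.
\end{proposition}

The hypotheses imply that $\sigma\leq L\leq\lambda$. For $M=M(N)$, let $\Inc(M)$ be the assertion that the proposition holds under the extra hypothesis $L\leq C_0M\sigma$. Thus the proposition itself is $\Inc(\lambda)$. We shall prove $\Inc(\log\Lambda)$ using entropy, and then show that $\Inc(\log^2M)$ implies $\Inc(M)$. Implied constants may depend on $C_0$.

Fix the data in Proposition \ref{increment}. Let $G$ act on $I\times G$ by translating the second coordinate, and let $f(i,\cdot)=1_{A_i}$. A \emph{state} is a triple $\Sigma=(\omega,x,t)$ of jointly distributed, finitely supported random variables with $x\in I\times G$ and $t\in G$. Write $y=x+t$, and let $i$ be the common first coordinate of $x$ and $y$. Let $v_k$ be uniform on $B^{(k)}$ and independent of $\Sigma$. We associate with $\Sigma$ the non-negative quantities
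\begin{gather*}
a=\II(x;t\mid\omega),\qquad b=\II(y;t\mid\omega),\qquad\kappa=(\sqrt a+\sqrt b)^2,\\
D_k=\HH(t+v_k\mid\omega)-\HH(t\mid\omega),\qquad\Delta=\log|I|-\HH(i\mid\omega).
\end{gather*}
Roughly speaking, small $\kappa$ means that the law of $x$ is nearly invariant under differences of values of $t$, and small $D_k$ means that there are many such values.

To link a state to the sets $A_i$, let $E(x\mid\omega)$ be the infimum of $\E[-\log(f*\nu_\omega)(x)]$ over all choices of probability measures $\nu_\omega$ on $G$. Define $E(y\mid\omega)$ in the same way, and let $E$ be the smaller of the two. If $p$ denotes the law of $(x,t)$ given $\omega$, then for any $g\geq0$, Jensen's inequality gives
$$-\log\sum_tp(t)g(y-t)\leq\sum_tp(t\mid y)\Bigl(\log\frac{p(t\mid y)}{p(t)}-\log g(y-t)\Bigr).$$
Taking $g=f*\nu_\omega$, we get $E(y\mid\omega)\leq E(x\mid\omega)+b$, and so
\begin{equation}\label{loss}
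E(y\mid\omega)\leq E+\kappa.
\end{equation}
The \emph{reversed} state $(\omega,y,-t)$ has $a$ and $b$ interchanged, and the same $\kappa$, $D_k$, $\Delta$ and $E$.

\begin{lemma}[Splitting]\label{splitting}
For every state there are $J\in[0,a+b]$ and states $\Sigma^+,\Sigma^-,\Sigma^0$ such that:
\begin{enumerate}[(i)]
\item $a^+\leq2a$, $\;b^+\leq a+b-J$, $\;\max(a^-,b^-)\leq J$ and $a^0+b^0\leq J$;
\item $D^+_{k+1}+D^-_{k+1}\leq2D_k+J+1$ and $D_k^0=D_k$ for all $k$;
\item each of the three new states satisfies $E(y'\mid\omega')\leq E(y\mid\omega)$ and $\Delta'\leq\Delta+J$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof.} Everything below is conditional on $\omega$. Let $t_1,t_2$ be conditionally independent copies of $t$ given $x$. Put $y_j=x+t_j$, $S=t_2-t_1$ and
$$\chi=\II(t_1;t_2),\qquad J=\II(y_1;S)+\chi.$$
Given $S$, sample $(t_1',t_2')$ from the conditional law of $(t_1,t_2)$, independently of everything else, and set $x'=y_1-t_1'=y_2-t_2'$. Define
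$$\Sigma^+=((\omega,S),x,t_1),\qquad\Sigma^-=(\omega,y_1,S),\qquad\Sigma^0=(\omega,x',t_1').$$
The construction is symmetric in the indices $1$ and $2$. This gives $a^-=b^-=\II(y_1;S)\leq J$. It also gives (iii), since $\II(i;S)\leq\II(y_1;S)$.

We have $a^+\leq\II(x;t_1,t_2)\leq2a$. Expanding $\II(y_1;t_1,t_2)$ in two ways,
$$\II(y_1;S)+b^+=b+\II(x;t_2\mid t_1)=b+a-\chi,$$
so $b^+=a+b-J$ and in particular $J\leq a+b$. Similarly,
$$\II(y_1;S)=\II(y_1;t_1',t_2')=b^0+\II(x';t_2'\mid t_1')\geq b^0+\II(x';t_2')-\chi=b^0+a^0-\chi.$$
This proves (i).

The equality in (ii) is clear. For the inequality, take fresh independent variables $v,v'$ uniform on $B^{(k)}$ and $w$ uniform on $B^{(k+1)}$. Let $z=v'-v$, and note that $\epsilon:=\HH(v+w)-\HH(v)\leq1/\lambda$. Then
$$2\HH(t+v)\geq\HH(t_1+v,t_2+v')\geq\HH(S+z)+\HH(t_1+v\mid S,z).$$
By \eqref{submodular}, $\HH(S+w)\leq\HH(S+v')+\epsilon\leq\HH(S+z)+\epsilon$. The variables $t_1,v,w$ are independent given $(S,z)$, so \eqref{submodular} also gives
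\begin{align*}
\HH(t_1+w\mid S)-\HH(t_1+v\mid S,z)&\leq\HH(v+w\mid z)-\HH(v\mid z)\\
&=\HH(v+w,v'+w)-\HH(v,v')\leq2\epsilon.
\end{align*}
Hence $\HH(S+w)+\HH(t_1+w\mid S)\leq2\HH(t+v)+1$. Now subtract the identity $\HH(S)+\HH(t_1\mid S)=2\HH(t)-\chi$. $\qed$

\medskip

The point of this lemma is that, unless $\Sigma^0$ already reduces $\kappa$, neither $\log\kappa$ nor $D_k$ increases appreciably on average over $\Sigma^+$ and $\Sigma^-$. A convex potential then drives $\kappa$ almost to zero.

\begin{lemma}[Polarisation]\label{polarisation}
There is an absolute constant $C_1\geq1$ with the following property. Let $1/\lambda\leq\kappa_0\leq\lambda$ and $D\geq10\kappa_0+5$, and suppose that a state has $\kappa\leq\kappa_0$ and $D_k\leq D$. Then there are a state $\Sigma'$ and $k\leq k'\leq k+O(\Lambda^3)$ with
$$\kappa'\leq1/\lambda,\qquad D'_{k'}=O(\Lambda^2D),\qquad E'\leq E+C_1\kappa_0,\qquad\Delta'\leq\Delta+C_1\kappa_0.$$
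\end{lemma}
\noindent\textit{Proof.} For a state and an index $k$, set $z=2+\log(\kappa_0/\kappa)$ and $\Psi=z^2-D_k/D$. We make moves that increase $\Psi$ and keep $z$ positive, stopping as soon as $\kappa\leq1/\lambda$. Initially $\Psi\geq3$. So at all times $z\geq\sqrt3$, and hence $\kappa\leq2\kappa_0$.

To make a move, first reverse the state if necessary so that $a\leq b$, and then apply Lemma \ref{splitting}. Write $J=(1+r)\kappa/2$ and $\eta=(100z)^{-2}$. If $r\leq-\eta$, move to $\Sigma^0$. Then $\kappa^0\leq2J\leq(1-\eta)\kappa$, so $\Psi$ increases by at least $2z\eta\gg1/z$.

Suppose instead that $r>-\eta$. Let $\theta=(\sqrt b-\sqrt a)/\sqrt\kappa\in[0,1]$. Then $a=(1-\theta)^2\kappa/4$ and $a+b=(1+\theta^2)\kappa/2$, so $r\leq\theta^2$. By part (i) of the lemma,
$$\kappa^-\leq2(1+r)\kappa,\qquad\sqrt{2\kappa^+/\kappa}\leq1-\theta+\sqrt{\theta^2-r}.$$
If $r<0$, the last expression is at most $1+\sqrt\eta$. If $r\geq0$, it is at most $1-r/2\leq(1+r)^{-1/2}$. Put $u=\log(2+2\max(r,0))\in[\log2,\log4]$. In both cases,
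$$z^-\geq z-u>0,\qquad z^+\geq z+u-2\sqrt\eta>0.$$
Using the index $k+1$ for the new states, part (ii) gives
$$\Psi^++\Psi^-\geq2\Psi+2u^2-4\sqrt\eta(z+u)-\frac{2\kappa_0+1}{D}\geq2\Psi+0.96-0.08-0.2.$$
So we can move to one of $\Sigma^\pm$ and increase $\Psi$ by at least $1/3$.

A move from a state with $z\leq m$ starts with $3\leq\Psi\leq m^2$ and increases $\Psi$ by $\gg1/m$. There are therefore $O(m^3)$ such moves. Since $z=O(\Lambda)$ until we stop, there are $O(\Lambda^3)$ moves in all. By \eqref{loss} and part (iii), a move increases each of $E$ and $\Delta$ by at most $\kappa=e^{2-z}\kappa_0$. The total increase is thus $\ll\sum_mm^3e^{-m}\kappa_0\ll\kappa_0$. Finally, $D_k\leq z^2D=O(\Lambda^2D)$ before the last move, and by part (ii) this bound survives that move. $\qed$

\begin{proposition}[Base case]\label{base}
The assertion $\Inc(\log\Lambda)$ holds.
\end{proposition}
\noindent\textit{Proof.} Let $M=\log\Lambda$, $\ell=L-\sigma$ and $g=f*\mu_U$, so that $\|g\|_2^2\geq e^{-\ell}\|f\|_1$. Choose $(y,t_1,t_2)$ uniformly among the triples with $t_1,t_2\in U$ and $f(y-t_1)=f(y-t_2)=1$. Consider the state $\omega=t_2-t_1$, $x=y-t_1$, $t=t_1$.

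Given $\omega$, the pair $(x,t)$ is uniform on a product set, so $a=0$. The law of $y$ is proportional to $g^2$. By Jensen's inequality,
$$E(y\mid\omega)\leq\E[-\log g(y)]\leq\log(\|g\|_1/\|g\|_2^2)\leq\ell,\qquad b\leq\II(y;t_1,t_2)\leq2\E[-\log g(y)]\leq2\ell.$$
There are $|U|^2\|g\|_2^2$ triples, and $x$ takes at most $\alpha|B|$ values for each $i$. Hence $\HH(i,t_1,t_2)\geq\log(|I||U|^2)-\ell$. It follows that $\Delta\leq\ell$ and
$$D_3=\HH(t_1+v_3,t_2+v_3)-\HH(t_1,t_2)\leq2h+\ell.$$

Let $\kappa_0=\sigma/(4C_1)$. Apply Lemma \ref{splitting} repeatedly, passing to $\Sigma^+$ as long as $J>\kappa_0/4$. Each step keeps $a=0$ and lowers $b$ by at least $J$. So there are $O(M)$ steps, and their values of $J$ sum to at most $2\ell$. Once $J\leq\kappa_0/4$, pass to $\Sigma^-$. This state has $\kappa\leq\kappa_0$, $E\leq\ell$, $\Delta=O(L)$ and $D_k\leq2^{O(M)}h\leq\Lambda^{O(1)}h$ for some $3\leq k=O(M)$. Lemma \ref{polarisation}, followed by a reversal if necessary, now gives a state with
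$$\kappa\leq1/\lambda,\qquad E(x\mid\omega)\leq\ell+\sigma/4,\qquad\Delta=O(L),\qquad D_k\leq\Lambda^{O(1)}h,\qquad3\leq k\leq\Lambda^{O(1)}.$$

We next fix $\omega$. Choose $\nu_\omega$ with $\E[-\log(f*\nu_\omega)(x)]\leq\ell+\sigma/3$. By Markov's inequality, the conditional expectation given $\omega$ is at most $\ell+\sigma/2$ with probability $\gg1/M$. By Markov's inequality again, for one such value of $\omega$ the conditional versions of $a+b$, $\Delta$ and $D_k$ are at most $O(M)$ times the bounds above. Condition on this value, write $\nu=\nu_\omega$, and let $p,p'$ be the laws of $x,y$.

Comparing $p$ and $p'$ with the laws of $x$ and $y$ given $t$, Pinsker's inequality yields
$$\E_t\|p(\cdot-t)-p'\|_1\leq\sqrt{2a}+\sqrt{2b}\ll\sqrt{M/\lambda}.$$
So $t$ lies with probability at least $1/2$ in the set $T=\{u:\|p(\cdot-u)-p'\|_1\leq\lambda^{-1/3}\}$. Since $D_k=\II(v_k;t+v_k)$, inequality \eqref{kl} shows that $\delta_{B^{(k)}}(T)\geq e^{-2D_k}/4$. Let $X$ be the intersection of $B^{(k)}$ with a translate of $T$ attaining this maximum density.

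As in \cite[Lemma 9]{hkl}, we pass to $\xi=\sqrt p$. By Parseval's identity, there is a probability measure $\pi$ on $\widehat G$ such that, for all $v\in G$,
$$\|\xi-\xi(\cdot+v)\|_2^2=\sum_\gamma\pi(\gamma)|1-\gamma(v)|^2.$$
For $v\in X-X$, the left-hand side is at most $\|p-p(\cdot+v)\|_1\leq2\lambda^{-1/3}$. Averaging over $v=u-u'$ with $u,u'\in X$, we see that the characters with $|\E_{u\in X}\gamma(u)|<1/2$ have total mass $O(\lambda^{-1/3})$. Lemma \ref{chang} therefore gives a $(\Lambda^{O(1)}h,\Lambda^{O(1)})$-refinement $B'$ of $B^{(3)}$ such that
$$\|p-p(\cdot+v)\|_1\leq2\|\xi-\xi(\cdot+v)\|_2\ll\lambda^{-1/6}\qquad(v\in B').$$

Let $\psi=\max(f*\nu,\alpha/(100C_0))$, so that $0\leq-\log\psi\ll M\sigma$. By Jensen's inequality,
$$\E[-\log(\psi*\mu_{B'})(x)]\leq\ell+\sigma/2+O(\lambda^{-1/6}M\sigma)\leq\ell+0.6\sigma.$$
Hence, with probability $\gg1/M$, we have $(\psi*\mu_{B'})(x)\geq e^{-\ell-0.7\sigma}=e^{0.3\sigma}\alpha$. On this event,
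$$\delta_{B'}(A_i)\geq(f*\nu*\mu_{B'})(x)\geq(e^{0.3\sigma}-\sigma/100)\alpha\geq e^{\sigma/4}\alpha.$$
Since $\Delta\ll ML$, inequality \eqref{kl} shows that this holds for at least $e^{-O(M^3\sigma)}|I|$ indices $i$. So we may take $\Gamma=\sigma/4$. $\qed$

\medskip

For the amplification argument we need a simple way of choosing level sets.

\begin{lemma}\label{levels}
Let $\phi\geq0$ be a function on a finite product $I\times Y$ with $\E[\phi1_{\phi\geq1}]\geq\eta>0$. There is an integer $m\geq0$ such that, for at least $\eta e^{-2m}|I|/10$ indices $i$, we have $\phi(i,\cdot)\geq e^m$ on at least $\eta e^{-2m}|Y|/10$ points.
\end{lemma}
\noindent\textit{Proof.} We have $\eta\leq\sum_{m\geq0}e^{m+1}\mathbb P(\phi\geq e^m)$ and $\sum_{m\geq0}e^{1-m}<5$. So $\mathbb P(\phi\geq e^m)\geq\eta e^{-2m}/5$ for some $m$, and the claim follows by averaging. $\qed$

\begin{proposition}[Amplification]\label{amplification}
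If $M\leq\lambda$ and $M\to\infty$, then $\Inc(\log^2M)$ implies $\Inc(M)$.
\end{proposition}
\noindent\textit{Proof.} For $j=0,1,\dots$ we construct a refinement $V_j$ of $B^{(3)}$, non-empty sets $U_j\subseteq G$ and $I_j\subseteq I$, and numbers $\Gamma_j,q_j,h_j$ such that
\begin{equation}\label{stage}
|U_j+V_j|\leq e^{h_j}|U_j|,\qquad\delta_{V_j}\bigl(\{1_{A_i}*\mu_{U_j}\geq e^{\Gamma_j}\alpha\}\bigr)\geq e^{-q_j}\quad(i\in I_j).
\end{equation}

To start, let $\phi=(1_{A_i}*\mu_U)^2/(e^\sigma\alpha^2)$ on $I\times(B+2B^{(1)})$. The points with $\phi<1$ contribute at most $e^{\sigma/2}\alpha^2|B|$ to $\|1_{A_i}*\mu_U\|_2^2$, so $\E[\phi1_{\phi\geq1}]\gg1$. Lemma \ref{levels} and \eqref{averaging} give \eqref{stage} with $V_0=B^{(3)}$, $U_0=U$, $h_0=h$, some $\Gamma_0=(\sigma+m)/2$, $q_0=O(\Gamma_0)$ and $|I_0|\geq e^{-q_0}|I|$. From now on we translate individual sets $A_i$ freely, since this affects neither \eqref{stage} nor the desired conclusion.

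Put
$$\epsilon_j=\frac1{100(j+1)^2},\qquad\sigma_j=\epsilon_j\Gamma_j,\qquad R_j=L+q_j-\log(1-e^{-\sigma_j}).$$
For some integers $m_j\geq0$, the parameters will satisfy
\begin{equation}\label{recurrence}
\Gamma_{j+1}=(2-8\epsilon_j)\Gamma_j+m_j,\qquad q_{j+1}=2q_j+2m_j+O(1),\qquad h_{j+1}=2h_j+3R_j+2.
\end{equation}
The first relation gives $\Gamma_j\geq2^j\sigma/4$ and $\sigma_j\geq\sigma/1000$. Next,
$$\frac{q_{j+1}}{\Gamma_{j+1}}\leq\max\Bigl(\frac{q_j}{(1-4\epsilon_j)\Gamma_j},\,2\Bigr)+O(2^{-j}),$$
so $q_j=O(\Gamma_j)$. Since \eqref{stage} forces $\Gamma_j\leq L$, we also have $2^j=O(M)$, $R_j=O(h)$ and $h_j=O(2^jh)$. Here and below, implied constants do not depend on $j$. We now describe one round, writing $h'=h_j+R_j$.

\smallskip

\emph{Step 1: making the level sets uniform.} Start with $V=V_j$ and $I'=I_j$. Choose a family $(Z_i)_{i\in I'}$ of density $\beta\geq e^{-q_j}$ in $V$, where $Z_i$ is contained in a translate of the level set in \eqref{stage}. Suppose that some $U'\subseteq V^{(1)}$ of density at least $e^{-h'}$ violates
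\begin{equation}\label{uniform}
\E_{i\in I'}\|1_{Z_i}*\mu_{U'}\|_2^2\leq e^{\sigma_j}\beta^2|V|.
\end{equation}
We have $\log(1/\beta)\leq q_j\ll\sigma_j\log^2M$. So $\Inc(\log^2M)$ applies to this family, with parameters $\sigma_j$ and $h'+1$ and a larger constant $C_0$. It gives an increment $e^{\Gamma'}$ with $\Gamma'\gg\sigma_j$. Pass to the resulting Bohr set and subfamily, replace each $Z_i$ by a subset of a translate so as to get a family of density at least $e^{\Gamma'}\beta$, and repeat.

The values $\Gamma'$ sum to at most $q_j$, so this stops after $O(\log^2M)$ repetitions. At the end, $V$ is a $(\Lambda^{O(1)}h',\Lambda^{O(1)})$-refinement of $V_j$, we have $|I'|\geq\exp(-\Lambda^{O(1)}\Gamma_j)|I_j|$, and \eqref{uniform} holds for all such $U'$. (All ranks in the construction are at most $d+\Lambda^{O(1)}2^jh\leq\lambda^{C_0+2}$, so one enlarged constant serves throughout.) Translate the sets $A_i$ so that $1_{A_i}*\mu_{U_j}\geq e^{\Gamma_j}\alpha$ on $Z_i$.

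\smallskip

\emph{Step 2: stopping.} Let $I''=\{i\in I':\delta_{V^{(1)}}(A_i)<e^{\sigma_j}\alpha\}$. If $|I''|<e^{-\sigma_j}|I'|$, we stop and take $B'=V^{(1)}$ and $\Gamma=\sigma_j$. Summing over the rounds so far, $B'$ is a $(\Lambda^{O(1)}2^jh,\Lambda^{O(1)})$-refinement of $B^{(3)}$ and $|I'\setminus I''|\geq\exp(-\Lambda^{O(1)}\Gamma_j)|I|$. Since $2^j\leq4\Gamma_j/\sigma$ and $\Gamma_j\ll\Lambda^2\sigma_j$, this is the conclusion we want. So assume that $|I''|\geq e^{-\sigma_j}|I'|$.

\smallskip

\emph{Step 3: localising.} The measure $\mu_{U_j}$ is an average of the uniform measures on the pieces $U_j\cap(z+V^{(1)})$, weighted by their sizes. At most $e^{h_j}|U_j|$ pieces are non-empty. So the pieces of density less than $e^{-h'}$ in $z+V^{(1)}$ have total weight at most $e^{-R_j}\leq(1-e^{-\sigma_j})\alpha$. After a common translation of the sets $A_i$, one of the other pieces gives a set $U'\subseteq V^{(1)}$ of density at least $e^{-h'}$ with
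$$\E_{i\in I''}\langle1_{A_i}*\mu_{U'},1_{Z_i}\rangle\geq e^{\Gamma_j-\sigma_j}\alpha\beta|V|.$$

\emph{Step 4: squaring.} Let $\phi_i=1_{Z_i}*\mu_{-U'}$. This is supported on $V+V^{(1)}$, which by \eqref{averaging} contains at most $e^{2\sigma_j}\alpha|V|$ points of $A_i$ when $i\in I''$. The Cauchy--Schwarz inequality gives
$$\E_{i\in I''}\langle1_{A_i},\phi_i^2\rangle\geq e^{2\Gamma_j-4\sigma_j}\alpha\beta^2|V|.$$
Let $w$ be the difference of two independent uniform elements of $U'$. Put $U'_w=U'\cap(U'-w)$ and $Z_{i,w}=Z_i\cap(Z_i-w)$. Then $\phi_i^2=\E_w1_{Z_{i,w}}*\mu_{-U'_w}$. Averaging over $i\in I''$, and using \eqref{uniform} for $-U'$, we get
\begin{equation}\label{squared}
\E_{i,w}\langle1_{A_i}*\mu_{U'_w},1_{Z_{i,w}}\rangle\geq e^{2\Gamma_j-4\sigma_j}\alpha\beta^2|V|,\qquad\E_{i,w}|Z_{i,w}|\leq e^{2\sigma_j}\beta^2|V|.
\end{equation}
Call $w$ \emph{good} if $|U'_w+V^{(2)}|\leq e^{h_{j+1}}|U'_w|$. Since
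$$\E_w\frac{|U'_w+V^{(2)}|}{|U'_w|}=\frac1{|U'|^2}\sum_w|U'_w+V^{(2)}|\leq\frac{|U'+V^{(2)}|^2}{|U'|^2}\leq4e^{2h'},$$
$w$ fails to be good with probability at most $e^{-R_j}\leq(1-e^{-\sigma_j})\alpha\beta$. So the good $w$ contribute at least $e^{2\Gamma_j-5\sigma_j}\alpha\beta^2|V|$ to the first average in \eqref{squared}. By the second bound in \eqref{squared}, the points where $1_{A_i}*\mu_{U'_w}<e^{2\Gamma_j-8\sigma_j}\alpha$ contribute at most $e^{2\Gamma_j-6\sigma_j}\alpha\beta^2|V|$.

Hence, for some good $w$, the function $\phi=1_{A_i}*\mu_{U'_w}/(e^{2\Gamma_j-8\sigma_j}\alpha)$ on $I''\times V$ satisfies $\E[\phi1_{\phi\geq1}]\gg\beta^2\geq e^{-2q_j}$. Set $U_{j+1}=U'_w$ and $V_{j+1}=V^{(2)}$. Lemma \ref{levels} and \eqref{averaging} now give \eqref{stage} at stage $j+1$, with parameters as in \eqref{recurrence} and with $|I_{j+1}|\geq e^{-q_{j+1}}|I''|$.

Since $2^j=O(M)$, the construction must eventually stop in Step 2. $\qed$

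\medskip

Three iterations of $M\mapsto\log^2M$ take $\lambda$ below $\log\Lambda$. So Propositions \ref{base} and \ref{amplification} prove Proposition \ref{increment}.

It remains to supply the set $U$. The following argument is a version of the first steps of \cite{km}, as adapted to skew corners in \cite{jlo,milicevic}. We arrange it in the manner of \cite{klm}, which lets us narrow the Bohr set by factors independent of $\alpha$.

\begin{proposition}[Non-uniformity]\label{nonuniform}
Let $B$ be regular, let $X\subseteq B^{(1)}$ have density at least $e^{-P}$, and let $(A_x)_{x\in X}$ be a family of density $\alpha=e^{-L}$ in $B$. Suppose that $x'-x\notin A_x-A_x$ for all distinct $x,x'\in X$. Then
\begin{enumerate}[(i)]
\item either $|X|<4/\alpha$;
\item or there is a non-empty $U\subseteq2B^{(1)}$ with $|U+B^{(3)}|\leq e^{O((P+1)(L+1))}|U|$ and
$$\E_{x\in X}\|1_{A_x}*\mu_U\|_2^2\geq e^{0.03}\alpha^2|B|.$$
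\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} Assume that (i) fails. Put $B^+=B+3B^{(1)}$ and $\alpha'=\alpha|B|/|B^+|$, and let
$$F_x(w)=\frac{|A_x\cap(A_x+w)|}{(\alpha')^2|B^+|},\qquad F=\E_{x\in X}F_x.$$
For $u\in3B^{(1)}$, regard $\xi_x(u)=|B^+|^{-1/2}(1_{A_x+u}/\alpha'-1)$ as a vector in $\mathbb R^{B^+}$. Then $\langle\xi_x(u),\xi_x(u')\rangle=F_x(u-u')-1$.

Choose $u\in W_1=B^{(2)}$ and $v\in W_2=B^{(1)}+B^{(2)}$ uniformly and independently, and set
$$\Theta=\E_{x\in X}\langle\xi_x(u),\xi_x(v-x)\rangle=\E_{x\in X}F_x(v-u-x)-1.$$
We have $v-u\in X$ with probability $|X|/|W_2|\geq e^{-P}/2$. In that case only $x=v-u$ contributes to the last average, so $\Theta=1/(\alpha'|X|)-1\leq-1/2$. For an even integer $k\in[P+1,P+3]$, the Cauchy--Schwarz inequality therefore gives
\begin{align*}
6^{-k}\leq\E\,\Theta^k&=\E_{x_1,\dots,x_k}\Bigl\langle\E_u\bigotimes_j\xi_{x_j}(u),\ \E_v\bigotimes_j\xi_{x_j}(v-x_j)\Bigr\rangle\\
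&\leq\prod_{W\in\{W_1,W_2\}}\bigl(\E_{u,u'\in W}(F(u-u')-1)^k\bigr)^{1/2}.
\end{align*}
So for one choice of $W$, the random variable $Y=F(u-u')$, with $u,u'$ independent and uniform on $W$, has $\E(Y-1)^k\geq6^{-k}$. Moreover, for every $r\geq1$,
$$\E(Y-1)^r=\E_{x_1,\dots,x_r}\Bigl\|\E_{u\in W}\bigotimes_j\xi_{x_j}(u)\Bigr\|_2^2\geq0.$$
With $m=12k$, the binomial theorem gives $\E Y^m\geq\binom mk6^{-k}\geq2^{m/12}$. By H\"older's inequality, $\E Y^{m+1}\geq2^{1/12}\,\E Y^m$.

Choose $(x_1,y_1),\dots,(x_m,y_m)\in X\times B^+$ uniformly and independently. Let $U$ be the set of $u\in W$ with $y_j\in A_{x_j}+u$ for all $j$, and let $\tau=|U|/|W|$. Then
$$\E\tau^2=(\alpha')^{2m}\E Y^m\geq(\alpha')^{2m},\qquad\E\bigl[\tau^2\,\E_{u,u'\in U}F(u-u')\bigr]=(\alpha')^{2m}\E Y^{m+1}\geq2^{1/12}\,\E\tau^2.$$
Since $F\leq1/\alpha'$, the outcomes with $\tau<(\alpha')^{m+1}/10$ contribute at most $\E\tau^2/100$ to the second expectation. Hence some $U$ has $\tau\geq(\alpha')^{m+1}/10$ and $\E_{u,u'\in U}F(u-u')\geq1.04$. For this set,
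$$\E_{x\in X}\|1_{A_x}*\mu_U\|_2^2\geq1.04(\alpha')^2|B^+|\geq e^{0.03}\alpha^2|B|.$$
As $|W+B^{(3)}|\leq2|W|$, we obtain (ii). $\qed$

\medskip

We can now prove Theorem \ref{upper}. Let $A\subseteq[n]^2$ be skew corner-free of density $\delta$. Put $N=2n$ and $L_0=\log(8/\delta)$; we may assume that $L_0\leq\lambda^{1/4}$. The set $A$ remains skew corner-free modulo $N$, and at least $e^{-L_0}N$ of its columns have at least $e^{-L_0}N$ points. After discarding points, the hypotheses of Proposition \ref{nonuniform} hold with $P,L\leq L_0$ and $B=G$, regarded as a Bohr set of rank $1$ and radius $1$.

Whenever alternative (ii) holds, apply Proposition \ref{increment} with $C_0=100$, $\sigma=0.03$ and $h=O((P+1)(L+1))$. We obtain $\Gamma\gg1$, a Bohr set $B'$, and a set $X'\subseteq X$ of size at least $e^{-K\Gamma}|X|$ on which $\delta_{B'}(A_x)\geq e^\Gamma\alpha$. Since $B'\subseteq B^{(3)}$, inequality \eqref{averaging} shows that $X'$ has density at least $e^{-P-K\Gamma-1}$ in a translate of $(B')^{(1)}$. The condition $x'-x\notin A_x-A_x$ survives a common translation of the indices, separate translations of the sets $A_x$, and passage to subsets. So we can repeat the argument in $B'$, with density at least $e^\Gamma\alpha$ and with $P+K\Gamma+1$ in place of $P$.

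The values of $\Gamma$ sum to at most $L_0$, so there are $O(L_0)$ steps. At every step, $P\ll KL_0$ and $h\ll KL_0^2$. The rank is therefore $O(K^2L_0^3)$, and in particular $d+h\leq\lambda$, as Proposition \ref{increment} requires. The radius is at least $\exp(-\Lambda^{O(1)}L_0)$. The iteration ends with alternative (i), so
$$4e^{L_0}>|X|\geq e^{-P}|B^{(1)}|\geq N\exp(-\Lambda^{O(1)}L_0^4).$$
Thus $L_0\geq\lambda^{1/4}\Lambda^{-O(1)}$, which is the required bound.

\section{Concluding remarks and open problems}

One would like to know that the exponent $1/2$ in Theorem \ref{lower} is correct. We have not been able to prove or disprove this.

\begin{question}
Is it true that $s(n)=n^2\exp(-(\log n)^{1/2+o(1)})$?
\end{question}

The power $L_0^4$ in our argument arises as follows. Each constant-factor increment costs about $L_0^2$ in rank, there may be about $L_0$ increments, and each of them shrinks the radius in all the frequencies found so far. Removing the last of these losses alone would give the exponent $1/3$. The first loss also seems hard to avoid. Our Bohr sets come from approximate invariance, and the Hamming-ball examples of Hosseini, Kelley and Lovett \cite[Theorem 4]{hkl} show that approximate invariance can require a superlinear rank. We expect that progress here needs increments that are found by other means.

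Proposition \ref{increment} makes no reference to skew corners, and for $|I|=1$ it is a statement about a single set. It therefore seems likely that it can also be used to raise the exponent $1/6-o(1)$ of \cite{raghavan-roth} for three-term progressions to $1/4-o(1)$. We have not carried this out.

\end{document}
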